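\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic}
\usepackage[ruled]{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sph}{\mathbb{S}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calL}{\mathcal{L}}

\title{Quasi-Polynomial Approximate Kernel for Planar Disjoint Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Maximum Disjoint Paths in planar graphs. The problem asks to connect as many of $k$ given terminal pairs as possible by vertex-disjoint paths. Known preprocessing algorithms reduce the treewidth and the size of the graph to $2^{O(k)}$. Adler and Krause showed that deleting irrelevant vertices cannot do better, and W{\l}odarczyk and Zehavi (FOCS 2023) ruled out exact polynomial kernels unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.

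We show that the exponential dependence on $k$ disappears once we give up an $\eps$ fraction of the optimum. We present a deterministic polynomial-time algorithm that reduces any instance to a planar instance with $k^{O(\log k/\eps)}$ vertices and preserves the optimum up to a factor of $1-\eps$. As a consequence, we get a $(1-\eps)$-approximation in time $2^{O(k\log^2k/\eps)}n^{O(1)}$, improving upon the $2^{O(k^2)}$ dependence of the exact algorithms. Assuming Gap-ETH, this exponent is optimal up to the factor $\log^2 k$ for every sufficiently small constant $\eps$.
\end{abstract}

\section{Introduction}

We study a classic routing problem, Disjoint Paths, in planar graphs. The input is an undirected graph $G$ with $n$ vertices and $k\ge2$ pairs of terminals $(s_1,t_1),\dots,(s_k,t_k)$, where $s_i\neq t_i$. A set of pairs is \emph{routable} if its pairs can be connected by vertex-disjoint paths. Disjoint Paths asks whether the set of all pairs is routable. Maximum Disjoint Paths asks for a routable set of maximum size or, if the pairs have nonnegative weights, of maximum weight. We denote this maximum by $\opt(G)$.

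Robertson and Seymour~\cite{RS13} proved that Disjoint Paths is fixed-parameter tractable in $k$. Their algorithm deletes \emph{irrelevant} vertices, whose removal does not change the answer, until the treewidth is bounded by a function of $k$. For planar graphs, Adler, Kolliopoulos, Krause, Lokshtanov, Saurabh, and Thilikos~\cite{AKK17} showed that this function is $O(k^{3/2}2^k)$ (see also~\cite{Maz13,GHR18} for surfaces and~\cite{CGK26} for general graphs). Schrijver~\cite{Sch94} solved the planar problem in time $n^{O(k)}$. Lokshtanov, Misra, Pilipczuk, Saurabh, and Zehavi~\cite{LMP20} gave a $2^{O(k^2)}n^{O(1)}$ time algorithm, and Cho, Oh, and Oh~\cite{COO23} improved its running time to $2^{O(k^2)}n$.

The exponential bound on the treewidth is inherent in this approach. Adler and Krause~\cite{AK19} constructed planar instances of treewidth $2^{\Omega(k)}$ with no irrelevant vertex. In 2023, W{\l}odarczyk and Zehavi~\cite{WZ23} proved that no polynomial-time algorithm reduces the size, or even the treewidth, of a planar instance to $k^{O(1)}$ unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. They also gave a kernel whose size is polynomial in $k$ and the treewidth, and hence a kernel of size $2^{O(k)}$. Recently, Cho, Oh, and Wiederrecht~\cite{COW26} extended this kernel to surfaces.

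These lower bounds apply only when the answer must be preserved exactly. Lokshtanov, Panolan, Ramanujan, and Saurabh~\cite{LPRS17} introduced approximate (or lossy) kernels, which may lose a small factor in the objective. They asked what such kernels can achieve for Maximum Disjoint Paths, including in planar graphs. Polynomial-time approximation does not answer this question: Chuzhoy, Kim, and Nimavat~\cite{CKN17} showed that the planar problem has no $2^{o(\sqrt{\log n})}$ approximation unless NP has quasi-polynomial time algorithms. Parameterized approximation schemes are known for structural parameters such as tree-depth~\cite{LV24}. For the parameter $k$, to the best of our knowledge, nothing better than size $2^{O(k)}$ and time $2^{O(k^2)}n^{O(1)}$ was known for any constant approximation factor.

In this paper, we show that an arbitrarily small constant loss removes the exponential barrier. We reduce both the treewidth and the size to $k^{O(\log k/\eps)}$ while keeping a $1-\eps$ fraction of the optimum.

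\subsection{Our Results}

Our main result concerns a set $X$ of terminals and does not depend on how they are paired. A \emph{pattern} on $X$ is a set of disjoint pairs of vertices of $X$. We find one subgraph of quasi-polynomial treewidth that preserves all patterns on almost all terminals.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a planar graph $G$, a set $X$ of $\kappa\ge 2$ vertices, and $\eps\in(0,1)$, finds an induced subgraph $G'$ that contains $X$ and has treewidth $\kappa^{O(\log\kappa/\eps)}$. Moreover, there is a probability distribution over subsets $X'\subseteq X$ such that
\begin{enumerate}
\item $\Pr\{x\in X'\}\ge 1-\eps$ for every $x\in X$,
\item every pattern on $X'$ that is routable in $G$ is routable in $G'$.
\end{enumerate}
\end{theorem}

Combining Theorem~\ref{thm:main} with the kernel of W{\l}odarczyk and Zehavi, we obtain an approximate kernel.

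\begin{theorem}\label{thm:kernel}
There is a deterministic polynomial-time algorithm that, given a planar graph $G$ with $k$ terminal pairs and $\eps\in(0,1)$, finds a planar graph $G''$ with the same terminals and $k^{O(\log k/\eps)}$ vertices. Every set of pairs routable in $G''$ is routable in $G$, and $\opt(G'')\ge(1-\eps)\opt(G)$ for every choice of weights.
\end{theorem}

Here the solution that we carry back from $G''$ to $G$ is the set of routed pairs. The next theorem also produces the paths.

\begin{theorem}\label{thm:scheme}
There is a deterministic algorithm that, given a planar graph $G$ with $k$ weighted terminal pairs and $\eps\in(0,1)$, finds vertex-disjoint paths connecting pairs of total weight at least $(1-\eps)\opt(G)$ in time $2^{O(k\log^2k/\eps)}n^{O(1)}$.
\end{theorem}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:reduction}, and Theorems~\ref{thm:kernel} and~\ref{thm:scheme} in Section~\ref{sec:kernel}. There we also explain why the exponent in Theorem~\ref{thm:scheme} cannot be made $o(k)$ under Gap-ETH. Our kernel is quasi-polynomial; we do not determine whether size polynomial in $k$ is achievable for constant $\eps$.

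\subsection{Proof Overview}

The proof consists of three procedures: (1) a deletion procedure, (2) a discarding procedure, and (3) a rerouting procedure. The algorithm runs only the first one. The other two are used in the analysis.

The deletion procedure is the usual one. It deletes a vertex in the middle of a large terminal-free grid minor for as long as it finds one. The difference is that our grids have only quasi-polynomial size, so a deleted vertex need not be irrelevant.

The rerouting procedure gives a condition under which such a vertex $v$ is irrelevant. We regard two terminals as close if a curve through few vertices cuts both of them off from $v$. This is a variant of the surface distance of Robertson and Seymour~\cite{RS11}. Suppose that the terminals form groups of diameter at most $M$, and that different groups are at distance more than $KM$, where $K=\kappa^{O(1)}$. We show that a grid of size polynomial in $KM$ then suffices. The principle that far apart terminals can be linked in any topologically feasible way is due to Robertson and Seymour~\cite{RS7,RS12}. We need a version in which the required distance is \emph{linear} in $M$. To prove it, we surround each group by concentric cycles (similar shells are used in~\cite{CKL16}) and link these cycles to the grid. We then redraw the solution using the untangling theorem of Matou\v{s}ek, Sedgwick, Tancer, and Wagner~\cite{MSTW16}. Geelen, Huynh, and Richter~\cite{GHR18} used an untangling bound for a similar purpose.

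In general there is no such gap among the distances, which may take the values $1,2,4,\dots,2^{\Omega(\kappa)}$. The discarding procedure creates a gap by giving up a few terminals. The main difficulty is that the distance depends on $v$. We may delete almost all vertices of $G$, so we cannot pay for each of them separately. We therefore describe all short curves by a single nested sequence of subdivisions of the sphere, one for each distance scale, which the deletions do not affect. We insert the terminals in random order. At each time, we assign to each terminal $x$ the largest scale at which some region sees $x$ apart from the inserted terminals and sees three of those apart from each other. A backwards analysis~\cite{Sei93} shows that $x$ is assigned only $O(\log\kappa)$ different scales in expectation. This is in the spirit of the random-order partitions of~\cite{CKR05,FRT04}. We pick one of $O(\log\kappa/\eps)$ scales at random and discard the terminals that were ever assigned to it. The remaining terminals have a gap with respect to every deleted vertex. Consecutive scales differ by a factor of $\kappa^{O(1)}$, which gives the bound $\kappa^{O(\log\kappa/\eps)}$.

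\section{Approximate Treewidth Reduction}\label{sec:reduction}

In this section, we prove Theorem~\ref{thm:main}. We describe the deletion procedure in Section~\ref{sec:deletion}, the discarding procedure in Section~\ref{sec:discarding}, and the rerouting procedure in Section~\ref{sec:rerouting}.

We fix a drawing of $G$ on the sphere $\sph$. All curves are polygonal. We use the following standard facts.
\begin{enumerate}
\item[(T1)] If $A\subseteq\sph$ is connected and $U$ is a component of $\sph\setminus A$, then $\sph\setminus U$ is connected.
\item[(T2)] If two closed connected sets cover $\sph$, then their intersection is connected.
\item[(T3)] Any two faces of a plane graph are separated by one of its cycles.
\end{enumerate}
We also use the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{MSTW16}}]\label{thm:untangle}
There is an integer constant $c\ge1$ with the following property. Let $\Sigma$ be a sphere from which the interiors of finitely many disjoint closed discs are removed. Let $\alpha_1,\dots,\alpha_a$ be disjoint simple arcs in $\Sigma$ that meet $\partial\Sigma$ exactly in their ends, and let $\beta_1,\dots,\beta_b$ be another such family. Then there is a homeomorphism of $\Sigma$, fixing $\partial\Sigma$ pointwise, such that the images of the arcs $\alpha_i$ cross the arcs $\beta_j$ at most $c\,ab$ times in total.
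\end{theorem}

We set
\[
K=200c\kappa^4,\qquad S=\Big\lceil\frac{4(1+\ln\kappa)}{\eps}\Big\rceil,\qquad M_i=\kappa\,(2\kappa^4K)^i,\qquad \ell=(KM_{S+2})^2 .
\]
Note that $\ell=\kappa^{O(\log\kappa/\eps)}$ and that $\ell$ is divisible by $4$.

\subsection{Deletion Procedure}\label{sec:deletion}

\begin{definition}
A vertex $v$ is \emph{isolated} if the graph contains
\begin{enumerate}
\item disjoint cycles $C_1,\dots,C_\ell$ that bound closed discs $\Delta_1\subset\dots\subset\Delta_\ell$, with $v\in\inte\Delta_1$ and $\Delta_\ell\cap X=\varnothing$,
\item $\ell$ disjoint paths from $C_1$ to $C_\ell$, which we call \emph{rails}.
\end{enumerate}
\end{definition}

Whenever we speak of an isolated vertex, we fix these cycles, discs, and rails. Every rail meets every cycle $C_j$.

There is a polynomial-time algorithm that, given a planar graph and an integer $g$, either finds a $g\times g$ grid minor or concludes that the treewidth is $O(g)$~\cite{RST94,GT11}. We call it the grid algorithm. The deletion procedure is shown in Algorithm~\ref{alg:deletion}.

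\begin{algorithm}[ht]
\caption{Deletion Procedure}\label{alg:deletion}
\begin{algorithmic}
\STATE Set $g=(\kappa+1)(3\ell+2)+2$ and $G'=G$.
\WHILE{$g\le n$ and the grid algorithm finds a $g\times g$ grid minor in $G'$}
\STATE Use the minor to find an isolated vertex $v$ of $G'$, and set $G'=G'-v$.
\ENDWHILE
\RETURN $G'$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:deletion}
Algorithm~\ref{alg:deletion} runs in polynomial time and returns an induced subgraph that contains $X$ and has treewidth $O(\kappa\ell)$.
\end{lemma}
\begin{proof}
We only need to find the isolated vertex. Choose $\kappa+1$ disjoint square subgrids of side $3\ell+2$ that avoid the border of the grid. The grid is a subdivision of a $3$-connected graph, so its drawing on the sphere is unique. Hence the outer cycles of the subgrids lift to cycles of $G'$ that bound disjoint closed discs, each containing the branch sets of the inner vertices of its subgrid. One of these discs contains no terminal. In the corresponding subgrid, the $\ell$ outermost concentric cycles and $\ell$ column segments lift to the required cycles and rails. Any vertex in a branch set inside the innermost cycle is isolated.
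\end{proof}

We now introduce the curves used in the analysis.

\begin{definition}
A \emph{fence} of a plane graph is a nonempty connected set $Q\subset\sph$ that is a finite union of points and arcs and meets the graph only in vertices. Its \emph{size} $|Q|$ is the number of vertices it contains. A fence is \emph{essential} if no component of $\sph\setminus Q$ contains all of $X$.
\end{definition}

A fence of a graph is also a fence of each of its subgraphs, and its size does not increase. For small essential fences, deleting an isolated vertex changes nothing.

\begin{claim}\label{clm:essential}
Let $v$ be isolated in $G$, and let $Q$ be an essential fence of $G-v$ of size less than $\ell$. Then $Q$ is disjoint from $\Delta_1$. In particular, $Q$ is a fence of $G$ of the same size.
\end{claim}
\begin{proof}
The fence misses some cycle $C_j$. If it meets $\Delta_1$, then it lies in $\inte\Delta_j$. The connected set $\sph\setminus\inte\Delta_j$ then avoids $Q$ and contains $X$, so $Q$ is not essential. The second statement holds because $\Delta_1$ contains $v$ and all its edges.
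\end{proof}

\begin{definition}
Let $v$ be an isolated vertex. For a fence $Q$ disjoint from $\Delta_1$, let $\hull(Q)$ be the complement of the component of $\sph\setminus Q$ that contains $v$. A fence $Q$ \emph{hides} a set $A$ if $Q$ is disjoint from $\Delta_1$ and $A\subseteq\hull(Q)$.
\end{definition}

A hull is closed, it is connected by (T1), and its boundary lies in $Q$.

\begin{claim}\label{clm:far}
If a fence $Q$ of size less than $\ell/2$ hides a terminal, then $\hull(Q)$ is disjoint from $\Delta_{\ell/2}$.
\end{claim}
\begin{proof}
It suffices to show that $Q$ is disjoint from $\Delta_{\ell/2}$. The fence misses a rail and a cycle $C_j$ with $j>\ell/2$. If it meets $\Delta_{\ell/2}$, then it lies in $\inte\Delta_j$. The union of $\Delta_1$, the rail, and $\sph\setminus\inte\Delta_j$ is then a connected set that avoids $Q$ and contains $v$ and $X$. So $Q$ hides no terminal.
\end{proof}

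\begin{claim}\label{clm:union}
If $\hull(Q)$ and $\hull(Q')$ intersect, then a fence of size at most $|Q|+|Q'|$ hides both of them.
\end{claim}
\begin{proof}
If $Q$ and $Q'$ intersect, take $Q\cup Q'$. Otherwise, let $U$ and $U'$ be the complements of the two hulls. The connected set $Q'$ is either disjoint from $U$ or contained in it. In the first case $U\subseteq U'$, so $Q$ hides both hulls. By symmetry, the only remaining case is $Q'\subset U$ and $Q\subset U'$. Then $\hull(Q)$ is connected, avoids $Q'$, and meets $U'$. So it lies in $U'$, and the hulls are disjoint.
\end{proof}

The next claim turns vertex separators into fences. A compact polygonal set is \emph{solid} if it contains every edge whose interior it meets. Subgraphs, hulls, and closed discs bounded by a cycle or by a fence are solid.

\begin{claim}\label{clm:cut}
Let $Z$ be a set of vertices of a plane graph $H$, let $\Gamma$ be a component of $H-Z$, and let $D$ be a solid set that lies in a face $\varphi$ of $\Gamma$. Then $H$ has a fence $Q\subset\varphi$ such that all vertices of $Q$ are in $Z$, all points of $Q\cap D$ are neighbors of $\Gamma$, and the component of $\sph\setminus Q$ containing $\sph\setminus\varphi$ is disjoint from $D$.
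\end{claim}
\begin{proof}
Since $\Gamma$ is connected, $\varphi$ is an open disc. Walk once around $\varphi$, just inside its boundary. Every edge that leaves $\Gamma$ ends in $Z$. Instead of crossing such an edge, follow it to its end, pass through that end, and return along its other side. Let $Q$ be the resulting closed curve. The interiors of these edges avoid $D$, because $D$ is solid and disjoint from $\Gamma$. So if the curve stays close enough to $\Gamma$ and to these edges, it has the required properties.
\end{proof}

\subsection{Discarding Procedure}\label{sec:discarding}

In this section, we construct the random set $X'$. The following definition describes the gap that we need.

\begin{definition}
A set $Y\subseteq X$ is \emph{$M$-clustered} with respect to an isolated vertex if it can be partitioned into groups such that
\begin{enumerate}
\item every group is hidden by a fence of size at most $M$,
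\item no fence of size at most $KM$ hides two terminals from different groups.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:discarding}
There is a distribution over sets $X'\subseteq X$ with $\Pr\{x\in X'\}\ge1-\eps$ for all $x\in X$, such that the following always holds. In every iteration of Algorithm~\ref{alg:deletion}, there is an $M\in\{M_0,\dots,M_{S+2}\}$ such that $X'$ is $M$-clustered in the current graph with respect to the vertex being deleted.
\end{lemma}

We first define sets $B_0\subseteq B_1\subseteq\dots\subseteq B_S\subset\sph$ using the input graph $G$. For distinct terminals $x,y,z,z'$, we say that a fence $Q$ \emph{splits} $\{x,y\}$ from $\{z,z'\}$ if no component of $\sph\setminus Q$ meets both pairs. Such a fence is essential. Let $B_0=X$. To get $B_{i+1}$, consider every two pairs that are split by some fence of $G$ of size at most $KM_i$, and add one such fence to $B_i$. Since $M_i+\kappa^4KM_i\le M_{i+1}$, the set $B_i$ contains at most $M_i$ vertices. Every component of $B_i$ is an essential fence.

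A \emph{face of level $i$} is a component of $\sph\setminus B_i$. A \emph{hole} of a face $F$ is a component of $\sph\setminus F$. Every terminal lies in a hole of $F$. Every face of level $i+1$ lies in a face of level $i$. We will use two properties of holes.
\begin{enumerate}
\item[(H1)] If $F'\subseteq F$, then every hole of $F$ lies in a hole of $F'$.
\item[(H2)] If $F_1$ and $F_2$ are different faces of the same level, then $F_2$ lies in a hole $H$ of $F_1$, and $\sph\setminus H$ lies in a single hole of $F_2$.
\end{enumerate}
The first is immediate. The second holds because $\sph\setminus H$ is connected by (T1) and avoids $F_2$.

\begin{definition}
Let $x\in X$ and $Z\subseteq X$. A face $F$ \emph{exposes} $x$ to $Z$ if the hole of $F$ containing $x$ is disjoint from $Z$, and at least three holes of $F$ meet $Z$. Let $\sigma(x,Z)$ be the largest $i\le S$ such that a face of level $i$ exposes $x$ to $Z$. If there is no such face, let $\sigma(x,Z)=-1$.
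\end{definition}

The discarding procedure is shown in Algorithm~\ref{alg:discarding}.

\begin{algorithm}[ht]
\caption{Discarding Procedure}\label{alg:discarding}
\begin{algorithmic}
\STATE Order $X$ uniformly at random. For $0\le t\le\kappa$, let $Z_t$ be the set of the first $t$ terminals.
\STATE Independently, choose $i\in\{0,\dots,S-1\}$ uniformly at random.
\RETURN $X'=\{x\in X:\ \sigma(x,Z_t)\ne i\text{ for all }t\}$.
\end{algorithmic}
\end{algorithm}

\begin{claim}\label{clm:chain}
For every level $0\le j\le\sigma(x,Z)$, exactly one face of level $j$ exposes $x$ to $Z$, and these faces are nested.
\end{claim}
\begin{proof}
By (H1), if a face exposes $x$ to $Z$, then so does every face that contains it. It remains to prove uniqueness. Suppose that $F_1$ exposes $x$ to $Z$. Let $F_2$ be another face of the same level, and let $H$ be the hole of $F_1$ containing $F_2$. If $x\in H$, then $Z\subseteq\sph\setminus H$, and by (H2) only one hole of $F_2$ meets $Z$. If $x\notin H$, then $\sph\setminus H$ contains both $x$ and an element of $Z$, and by (H2) they lie in the same hole of $F_2$. In both cases, $F_2$ does not expose $x$ to $Z$.
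\end{proof}

Next, we show that $\sigma(x,Z)$ is sensitive to only a few elements of $Z$.

\begin{claim}\label{clm:four}
For all $x$ and $Z$, there are at most four elements $z\in Z$ with $\sigma(x,Z\setminus\{z\})\ne\sigma(x,Z)$.
\end{claim}
\begin{proof}
Let $j=\sigma(x,Z)$. Suppose that removing $z$ decreases $\sigma$, and let $F$ be the face of level $j$ that exposes $x$ to $Z$. Then exactly three holes of $F$ meet $Z$, and $z$ is the only element of $Z$ in its hole. There are at most three such elements.

Now suppose that removing $z$ increases $\sigma$. Then some face $F_z$ of level $j+1$ exposes $x$ to $Z\setminus\{z\}$ but not to $Z$. So the hole of $F_z$ containing $x$ meets $Z$ exactly in $z$, and at least four holes of $F_z$ meet $Z$. Assume that there are two such elements $z\ne z'$. Then $F_z\ne F_{z'}$. Let $H$ be the hole of $F_z$ containing $F_{z'}$. If $x\in H$, then by (H2) the set $Z\setminus\{z\}$ lies in one hole of $F_{z'}$, so at most two holes of $F_{z'}$ meet $Z$. If $x\notin H$, then by (H2) the hole of $F_{z'}$ containing $x$ has at least three elements of $Z$. Both cases are impossible. So at most one element increases $\sigma$.
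\end{proof}

\begin{claim}\label{clm:probability}
For every $x\in X$, we have $\Pr\{x\notin X'\}\le\eps$.
\end{claim}
\begin{proof}
Given the set $Z_t$, its last element is uniformly distributed in $Z_t$. By Claim~\ref{clm:four},
\[
\Pr\{\sigma(x,Z_t)\ne\sigma(x,Z_{t-1})\}\le 4/t .
\]
Since $\sigma(x,Z_0)=-1$, the expected number of distinct nonnegative values of $\sigma(x,Z_t)$ is at most $\sum_{t=1}^{\kappa}4/t\le4(1+\ln\kappa)$. The level $i$ is one of these values with probability at most $4(1+\ln\kappa)/S\le\eps$.
\end{proof}

From now on, we fix the order, the level $i$, and the set $X'$. By Claim~\ref{clm:chain} and the definition of $X'$, we have the following property.
\begin{enumerate}
\item[($*$)] If $x\in X'$ and a face $F$ of level $i$ exposes $x$ to $Z_t$, then some face of level $i+1$ contained in $F$ exposes $x$ to $Z_t$.
\end{enumerate}

\begin{claim}\label{clm:stable}
Let $F$ be a face of level $i$ such that at least four holes of $F$ meet $X'$. Then there is a face $F'\subseteq F$ of level $i+1$ such that the holes of $F$ and the holes of $F'$ induce the same partition of $X'$.
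\end{claim}
\begin{proof}
Let $t_0$ be the first time at which $Z_{t_0}$ meets three holes of $F$. Some $x_0\in X'$ lies in none of these three holes, so $F$ exposes $x_0$ to $Z_{t_0}$. By ($*$), so does a face $F'\subseteq F$ of level $i+1$. By (H1), the three holes of $F$ that meet $Z_{t_0}$ lie in three different holes of $F'$.

Suppose that $x,y\in X'$ lie in different holes of $F$ but in the same hole $H$ of $F'$. Consider the number of holes of $F$ that lie in $H$ and meet $Z_t$. It is at most one at time $t_0$ and at least two at time $\kappa$. So it is exactly one at some time $t\ge t_0$. At this time, the hole of $F$ containing one of $x$ and $y$, say $x$, is disjoint from $Z_t$. Thus $F$ exposes $x$ to $Z_t$. By ($*$), so does a face $F''\subseteq F$ of level $i+1$.

The set $H$ contains both $x$ and an element of $Z_t$. Therefore, it does not lie in a single hole of $F''$. This shows that $F''\neq F'$ and, by (H2), that $F''$ lies in $H$. But then $Z_t\setminus H$ lies in one hole of $F''$ by (H2), and $Z_t\cap H$ lies in one hole of $F''$ by (H1). So at most two holes of $F''$ meet $Z_t$, a contradiction.
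\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:discarding}]
The probability bound is Claim~\ref{clm:probability}. Consider an iteration of Algorithm~\ref{alg:deletion} that deletes a vertex $v$. The components of $B_{i+1}$ are essential fences of size less than $\ell$. By Claim~\ref{clm:essential}, the disc $\Delta_1$ lies in a face $F_v$ of level $i+1$. Let $F\supseteq F_v$ be the face of level $i$.

Let $H$ be a hole of $F$. Its boundary is connected by (T1) and (T2), so it lies in one component of $B_i$. This component hides $H$. Thus every hole of $F$ is hidden by a fence of size at most $M_i$. In the same way, every hole of $F_v$ is hidden by a fence of size at most $M_{i+1}$.

We show that either $X'$ is $M_i$-clustered, or $X'$ can be partitioned into at most three groups, each hidden by a fence of size at most $M_{i+1}$. The latter holds if at most three holes of $F$ meet $X'$. Otherwise, let $F'$ be the face from Claim~\ref{clm:stable}.

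Suppose first that $F_v\ne F'$, and let $H$ be the hole of $F'$ containing $F_v$. The set $X'\cap H$ lies in one hole of $F$ and hence in one hole of $F_v$. By (H2), the set $X'\setminus H$ also lies in one hole of $F_v$. So two groups suffice.

Suppose now that $F_v=F'$. Group $X'$ by the holes of $F$, or equivalently by the holes of $F'$. If $X'$ is not $M_i$-clustered, then a fence $Q$ of the current graph, of size at most $KM_i$, hides terminals $x,y$ from different groups. Assume that $Q$ fails to hide each of two terminals $z,z'$ from different groups. Then $Q$ splits $\{x,y\}$ from $\{z,z'\}$. Applying Claim~\ref{clm:essential} to the earlier deletions in reverse order, we see that $Q$ is a fence of the input graph of the same size. So $B_{i+1}$ contains a fence $Q^*$ that splits these pairs. The component $U$ of $\sph\setminus Q^*$ containing $F'$ misses one of the two pairs. Since $\sph\setminus U$ is connected, this pair lies in one hole of $F'$, a contradiction. Hence the terminals of $X'$ not hidden by $Q$ all belong to one group, and again two groups suffice.

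Finally, suppose that we have at most three groups, each hidden by a fence of size at most $M_j$, where initially $j=i+1\le S$. If a fence of size at most $KM_j$ hides terminals from two groups, we merge these groups and increase $j$ by one. By Claim~\ref{clm:union}, applied twice, the merged group is hidden by a fence of size at most $(K+2)M_j\le M_{j+1}$. After at most two merges, $X'$ is $M_j$-clustered with $j\le S+2$.
\end{proof}

\subsection{Rerouting Procedure}\label{sec:rerouting}

In this section, we show that an isolated vertex is irrelevant for clustered terminals. Here $G$ denotes an arbitrary plane graph containing $X$.

\begin{lemma}\label{lem:rerouting}
Let $v$ be isolated in $G$, and let $Y\subseteq X$ be $M$-clustered with respect to $v$ for an integer $1\le M\le M_{S+2}$. Then every pattern on $Y$ that is routable in $G$ is routable in $G-v$.
\end{lemma}

Let $Y_1,\dots,Y_h$ be the nonempty groups, where we may assume $1\le h\le\kappa$. Let $\calL$ be a family of disjoint paths that routes the pattern. We set
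\[
N=c\kappa^2M,\qquad q=4\kappa N,\qquad p=\kappa q .
\]
Then $2M<q\le p$, $KM=50p$, and $\ell\ge2500p^2$.

Let $Q_j$ be a fence of size at most $M$ that hides $Y_j$. Among all fences of size at most $q$ that hide $\hull(Q_j)$, choose a fence $Q_j^+$ whose hull $E_j$ contains the largest number of vertices. We first surround each $E_j$ by concentric cycles.

\begin{claim}\label{clm:rings}
For every $j$, there are cycles $A^j_1,\dots,A^j_{10p}$ that bound closed discs $R^j_1,\dots,R^j_{10p}$ with $E_j\subset\inte R^j_1$ and $R^j_r\subset\inte R^j_{r+1}$. The discs $R^1_{10p},\dots,R^h_{10p}$ and $\Delta_{\ell/4}$ are pairwise disjoint.
\end{claim}
\begin{proof}
Fix $j$, omit the superscript, and let $R_0=E_j$. We maintain that $R_r$ is connected, solid, and disjoint from $\Delta_{\ell/2-r}$. For $r=0$, this follows from Claim~\ref{clm:far}. Given $R_{r-1}$, delete all its vertices from $G$. Then $R_{r-1}$ lies in a face $f$ of the remaining graph. The cycle $C_{\ell/2-r+1}$ survives, so $f$ is disjoint from $\Delta_{\ell/2-r+1}$. By (T3), the boundary of $f$ contains a cycle $A_r$ that separates $f$ from $v$. Let $R_r$ be the closed disc bounded by $A_r$ that contains $f$. It avoids $\inte\Delta_{\ell/2-r+1}$, which proves the invariant. In particular, $R_{10p}$ is disjoint from $\Delta_{\ell/4}$.

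Every vertex $u$ of $A_r$ can be joined to $R_{r-1}$ by an arc whose interior avoids $G$. Indeed, move from $u$ inside $f$ towards $R_{r-1}$. When about to hit the interior of an edge, move alongside that edge to an end in $R_{r-1}$. The arc ends in a vertex of $A_{r-1}$ if $r>1$, and on $Q_j^+$ if $r=1$. Therefore, every vertex $u$ of $A_{10p}$ is joined to $Q_j^+$ by a curve $a(u)$ in $R_{10p}$ that meets $G$ only in vertices, at most $10p$ of which are outside $Q_j^+$.

For every edge $uu'$ of $A_{10p}$, draw an arc from $u$ to $u'$ alongside this edge, just outside $R_{10p}$. These arcs form a closed curve $A'$. Let $Q_{uu'}$ be the union of $Q_j^+$, $a(u)$, $a(u')$, and the arc from $u$ to $u'$. It is a fence of size at most $q+20p\le21p$ that hides $Y_j$.

We show that every point $w\in R_{10p}$ is hidden by some $Q_{uu'}$. Extend all curves $a(u)$ inside $Q_j^+$ to a common point. Then each $Q_{uu'}$ carries a closed curve formed by $a(u)$, the arc from $u$ to $u'$, and $a(u')$. These closed curves sum to $A'$ modulo~$2$. If no $Q_{uu'}$ hides $w$, then each of them winds an even number of times around $w$ in the plane $\sph\setminus\{v\}$. This is impossible, since $A'$ winds around $w$ once.

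If the discs of two different groups had a common point, then by Claim~\ref{clm:union} a fence of size at most $42p\le KM$ would hide both groups. So the discs are disjoint.
\end{proof}

Next, we link these cycles to $C_1$.

\begin{claim}\label{clm:spokes}
There are $hq$ disjoint paths that end on $C_1$, such that $q$ of them start on $A^j_1$ for each $j$.
\end{claim}
\begin{proof}
For each $j$, add $q$ new source vertices adjacent to all vertices of $A^j_1$. If the claim fails, then by Menger's theorem fewer than $hq$ vertices separate the sources from $C_1$. Let $I\neq\varnothing$ be the set of indices that have a source outside the separator, and let $Z$ be the part of the separator in $G$. Then $|Z|<q|I|\le p$.

The set $Z$ misses a rail and one of the cycles $C_r$. Let $\Gamma$ be the component of $G-Z$ that contains them. It meets $C_1$. So for $j\in I$, it misses $A^j_1$, and $R^j_1$ lies in a face of $\Gamma$. This face contains a terminal, so it is disjoint from $\Delta_r\supseteq\Delta_1$.

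If two of the discs $R^j_1$ with $j\in I$ lie in the same face, then Claim~\ref{clm:cut} gives a fence of size less than $p$ that hides two groups. So they lie in different faces, and the face of some $R^j_1$ contains fewer than $q$ vertices of $Z$. Claim~\ref{clm:cut} then gives a fence of size less than $q$ that hides $R^j_1$. Its hull contains $E_j$ and has more vertices than $E_j$, which contradicts the choice of $Q_j^+$.
\end{proof}

We call these paths \emph{spokes}. We call each of the sequences $(C_1,\dots,C_{\ell/4})$ and $(A^j_1,\dots,A^j_{10p})$ a \emph{nest}. We choose the spokes so that the union $G_0$ of all spokes and nests has as few edges as possible. A standard minimality argument shows that the spokes do not move back and forth across a nest.

\begin{claim}\label{clm:gates}
Consider $2p$ consecutive cycles of a nest. There is a simple closed curve that lies strictly between the first and the last of them, separates these two cycles, and meets each spoke in at most one point.
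\end{claim}
\begin{proof}
Let $P$ be a spoke that crosses the nest: any spoke for the nest around $v$, and a spoke of group $j$ for the nest of group $j$. Let $e=ab$ be an edge of $P$ whose interior lies strictly between the two middle cycles. It belongs to no nest. Add the sources to $G_0$ as in Claim~\ref{clm:spokes}. By minimality and Menger's theorem, once $e$ is removed, a set $Z$ of fewer than $hq$ vertices separates the sources from $C_1$.

Subdivide $e$ by a vertex $z$. The set $Z\cup\{z\}$ has at most $hq$ elements and meets all $hq$ spokes, where each spoke is extended by its source. So it meets each of them exactly once, and it meets $P$ only in $z$. Hence $a$ and $b$ lie in different components after we remove $Z\cup\{z\}$ from $G_0$. Apply Claim~\ref{clm:cut} to $G_0$, with these components as $\Gamma$ and $D$. By (T3), we get a simple closed curve $\gamma$ that separates $a$ from $b$ and meets $G_0$ only in $Z\cup\{z\}$. It passes through $z$ and separates the two ends of $P$.

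The curve contains fewer than $p$ other vertices. So it misses one of the first $p$ cycles and one of the last $p$ cycles, and it lies in the open annulus between these two. The ends of $P$ lie on different sides of this annulus. Thus $\gamma$ separates its two sides.
\end{proof}

We call such a curve a \emph{gate}. A spoke whose ends lie on different sides of a gate crosses it exactly once. Any other spoke may touch the gate but does not cross it. From now on we subdivide edges freely, which does not affect routability. In particular, we regard the points where spokes meet gates as vertices.

Divide the nest of group $j$ into five \emph{zones} of $2p$ consecutive cycles, numbered from the inside. Fix a gate $\gamma_j'$ in zone~3 and a gate $\gamma_j$ in zone~5. Spokes of other groups do not enter the open disc bounded by $\gamma_j$ that contains $Y_j$. Since $2p(p+1)\le\ell/4$, we can also fix gates $\eta_0,\eta_1,\dots,\eta_p$ in disjoint blocks of the nest around $v$, numbered towards $v$. There is a cycle of this nest strictly between any two consecutive gates $\eta_{r-1}$ and $\eta_r$.

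We now choose the parts of $\calL$ that we keep. Delete all edges that have an end on some $Q_j$ and do not belong to $\calL$. A thin neighborhood of $\hull(Q_j)$ is a closed disc $D_j^\circ\subset\inte R^j_1$. Its boundary meets the remaining graph in at most $2M$ points, because every vertex of $Q_j$ has at most two edges left. Subdivide edges at these points, and call the resulting graph $\widetilde G$. The nests survive in $\widetilde G$. So does the \emph{tail} of every spoke of group $j$, which is the subpath that starts at its last vertex on $A^j_1$.

Consider all closed discs that contain $D_j^\circ$, avoid $\Delta_1$, and are bounded by a fence of $\widetilde G$. Let $D_j$ be one with the smallest number $m_j$ of boundary vertices. Then $m_j\le2M$ and $Y_j\subset\inte D_j$.

\begin{claim}\label{clm:cores}
The disc $D_j$ lies strictly inside a cycle of zone~1. Moreover, $\widetilde G$ contains $m_j$ disjoint paths from the vertices of $\partial D_j$ to the last cycle of zone~2.
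\end{claim}
\begin{proof}
Since $m_j<q\le p$, the curve $\partial D_j$ misses a tail of group $j$ and a cycle of zone~1. Their union is connected and meets $\Delta_1$, so it is disjoint from $D_j$. This proves the first statement.

Suppose that a set $Z$ of fewer than $m_j$ vertices separates $\partial D_j$ from the last cycle of zone~2. It misses a tail of group $j$ and a cycle of zone~1. The component $\Gamma$ of $\widetilde G-Z$ containing them meets the last cycle of zone~2, so it is disjoint from $D_j$. The face of $\Gamma$ containing $D_j$ lies inside that cycle of zone~1. By Claim~\ref{clm:cut} and (T3), this face contains a closed disc that contains $D_j$ and is bounded by a fence of size at most $|Z|$. This contradicts the choice of $D_j$, and the second statement follows from Menger's theorem.
\end{proof}

Let $J=\{j: m_j\ge1\}$, and consider $j\in J$. The $q$ spokes of group $j$ cut the annulus between $\gamma_j$ and $\eta_0$ into $q$ sectors. For each $j'\neq j$, take the open disc bounded by $\gamma_{j'}$ that contains $Y_{j'}$, together with the spokes of group $j'$ up to $\eta_0$. This set is connected and avoids the spokes of group $j$, so it occupies only one sector. Thus at most $\kappa-1$ sectors are occupied, and there are $q/\kappa=4N\ge2N+m_j$ consecutive spokes with no occupied sector between them. We fix an orientation of $\eta_0$ and denote $2N+m_j$ such spokes, in order, by
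\[
P^j_{-N},\dots,P^j_{-1},\quad W^j_1,\dots,W^j_{m_j},\quad P^j_1,\dots,P^j_N .
\]
No other spoke meets $\eta_0$ between them. The \emph{port} of a spoke is its point on $\eta_0$.

\begin{claim}\label{clm:loops}
For every $j\in J$, the graph $\widetilde G$ contains
\begin{enumerate}
\item $m_j$ paths, called \emph{strands}, from the vertices of $\partial D_j$ to the ports of $W^j_1,\dots,W^j_{m_j}$,
\item for every $1\le b\le N$, a path, called a \emph{loop}, between the ports of $P^j_{-b}$ and $P^j_b$.
\end{enumerate}
All strands and loops are pairwise disjoint. They meet the discs $D_1,\dots,D_h$, and the closed disc bounded by $\eta_0$ that contains $v$, only in their ends. Outside $\gamma_j$, the paths of group $j$ follow the spokes of their ports.
\end{claim}
\begin{proof}
We omit the superscript $j$. Consider three families inside $\gamma'_j$:
\begin{itemize}
\item the paths from Claim~\ref{clm:cores}, stopped at their first vertex on the last cycle of zone~2;
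\item the cycles of zone~2;
\item for each $a$, the subpath of $W_a$ from its last vertex on the first cycle of zone~2 to $\gamma_j'$.
\end{itemize}
Every path in the first or third family meets every cycle in the second. A set of fewer than $m_j$ vertices misses a member of each family. So, by Menger's theorem, the union of the families contains $m_j$ disjoint paths from $\partial D_j$ to the points $W_a\cap\gamma_j'$. They start at all vertices of $\partial D_j$, and therefore meet $D_j$ only there. Extending them along $W_1,\dots,W_{m_j}$ gives the strands.

The spokes $W_1,\dots,W_{m_j}$ cut the annulus between $\gamma_j'$ and $\gamma_j$ into sectors. The sector from $W_{m_j}$ to $W_1$ is crossed by all spokes $P_{\pm b}$. (If $m_j=1$, this sector is the annulus cut along $W_1$.) Every cycle of zone~4 winds around the annulus, so it has a subpath that crosses this sector from one side to the other. This subpath without its two ends avoids the spokes $W_a$ and meets all spokes $P_{\pm b}$.

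A set of fewer than $N$ vertices misses one of these subpaths, one spoke $P_{-b}$, and one spoke $P_{b'}$, where $b,b'\ge1$. So the union of the subpaths and of the parts of the spokes $P_{\pm b}$ in the sector contains $N$ disjoint paths from the points $P_{-b}\cap\gamma_j$ to the points $P_b\cap\gamma_j$. These points appear on the boundary of the sector in the order $P_1,\dots,P_N,P_{-N},\dots,P_{-1}$. By planarity, the paths join $P_{-b}$ to $P_b$. Extending them along the spokes gives the loops. Paths of different groups are disjoint, since spokes of other groups do not cross $\gamma_j$.
\end{proof}

We now redraw $\calL$ using the strands and loops.

\begin{proof}[Proof of Lemma~\ref{lem:rerouting}]
If $J=\varnothing$, then $\calL$ lies in the discs $D_j$ and avoids $v$. So assume that $J\ne\varnothing$. Consider the maximal nontrivial subpaths of $\calL$ that have no edge in any $D_j$. All terminals of the pattern are interior to the discs. So each of these subpaths ends in two boundary vertices, where $\calL$ continues into a disc. In particular, there are at most $\kappa M$ subpaths. We push them slightly off the discs at their inner vertices and regard them as disjoint arcs $\alpha_1,\alpha_2,\dots$. It suffices to join the same pairs of ends by disjoint paths of $\widetilde G-v$ that meet the discs only in their ends.

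Let $\Omega$ be the union of the closed disc bounded by $\eta_0$ that contains $v$ and, for every $j\in J$, the following sets: the disc $D_j$, its strands, and the regions between the strands ending on $W^j_a$ and $W^j_{a+1}$ for $a<m_j$. By the choice of the spokes, the sets of different groups are disjoint. Each of them is attached to the central disc along an arc or a point. Hence $\sph\setminus\Omega$ is an open disc, and for each $j\in J$ it borders the arc of $\partial D_j$ between the last and the first strand.

Choose a small closed disc $O$ in $\sph\setminus\Omega$ that avoids the arcs $\alpha_r$. Draw disjoint arcs $\beta_j$, $j\in J$, through $\sph\setminus\Omega$ from $\partial O$ to a non-vertex point of $\partial D_j$. Let $\Sigma$ be the sphere without the interiors of $O$ and of the discs $D_j$, $j\in J$. By Theorem~\ref{thm:untangle}, we can replace the arcs $\alpha_r$ by disjoint arcs with the same ends that cross the arcs $\beta_j$ at most $c\cdot\kappa M\cdot\kappa=N$ times in total. We may assume that all crossings are transversal.

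Cutting $\Sigma$ along the arcs $\beta_j$ gives a disc $\Theta$. The pieces of the arcs $\alpha_r$ define a non-crossing matching on $\partial\Theta$. The matched points are the ends of the arcs and two copies of each crossing. For every $j\in J$, the boundary of $\Theta$ has a block that follows $\beta_j$ towards $D_j$, goes around $D_j$, and follows $\beta_j$ back. The strands are disjoint arcs across the annulus between $\partial\Theta$ and $\eta_0$. So, if we orient $\partial\Theta$ in the same direction as $\eta_0$, the strands have the same cyclic order on both curves.

We map the matched points to ports. An end of an arc is mapped to the port of its strand. For the $b$-th crossing on $\beta_j$, counted from $D_j$, the first copy in the block is mapped to the port of $P^j_{-b}$, and the second copy to the port of $P^j_b$. This map preserves the cyclic order. Thus we get a non-crossing matching of ports with at most $p$ pairs.

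We realize this matching inside $\eta_0$, one pair at a time. In step $r$, choose a remaining pair such that one of the two sectors between its spokes contains no spoke of another remaining pair. Such a pair exists because the matching is non-crossing. A cycle strictly between $\eta_{r-1}$ and $\eta_r$ has a subpath that crosses this sector. Join the two ports by following their spokes to the ends of this subpath. The subpath avoids the spokes of the other remaining pairs. It also avoids all earlier paths, which do not cross $\eta_{r-1}$. So the resulting paths are disjoint. They do not cross $\eta_p$, and hence avoid $v$.

The loops connect exactly the ports that correspond to two copies of the same crossing. Therefore, the new paths, together with the loops and strands at the matched ports, form disjoint paths with the same ends as the arcs $\alpha_r$. They meet the discs $D_j$ only in these ends. Adding the edges of $\calL$ inside the discs and undoing the subdivisions, we obtain a routing of the pattern in $G-v$.
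\end{proof}

We now combine the three procedures.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G'$ be the output of Algorithm~\ref{alg:deletion}. By Lemma~\ref{lem:deletion}, it has treewidth $O(\kappa\ell)=\kappa^{O(\log\kappa/\eps)}$. Let $X'$ be the random set from Lemma~\ref{lem:discarding}. It contains every terminal with probability at least $1-\eps$. In every iteration, $X'$ is $M$-clustered with respect to the deleted vertex for some $M\le M_{S+2}$. By Lemma~\ref{lem:rerouting}, every routable pattern on $X'$ remains routable after each deletion.
\end{proof}

\section{Approximate Kernel and Approximation Scheme}\label{sec:kernel}

In this section, we prove Theorems~\ref{thm:kernel} and~\ref{thm:scheme}. We use the following result of W{\l}odarczyk and Zehavi.

\begin{theorem}[{\cite[Theorem 2.1]{WZ23}}]\label{thm:wz}
Given a planar graph $G'$ of treewidth $w$ and a set $X$ of $\kappa$ vertices, one can construct in polynomial time a planar graph $G''$ that contains $X$ and has $O(\kappa^{12}w^{12})$ vertices, such that exactly the same patterns on $X$ are routable in $G'$ and in $G''$.
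\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $X$ be the set of all terminals, so that $\kappa\le2k$. Apply Theorem~\ref{thm:main} with parameter $\eps/2$ to get $G'$, and then Theorem~\ref{thm:wz} to get $G''$. The graph $G''$ has $k^{O(\log k/\eps)}$ vertices. A set of pairs routable in $G''$ is routable in $G'$, and hence in $G$.

Fix the weights and an optimal set of pairs in $G$. Keep the pairs that have both terminals in $X'$. The kept pairs are routable in $G'$, and hence in $G''$. By the union bound, every pair is kept with probability at least $1-\eps$. So the expected weight of the kept pairs is at least $(1-\eps)\opt(G)$, and $\opt(G'')\ge(1-\eps)\opt(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
Compute $G'$ as above. Schrijver's algorithm~\cite{Sch94} decides in time $m^{O(k)}$ whether a set of at most $k$ pairs is routable in a planar graph with $m$ vertices. Every subgraph of $G'$ has treewidth $k^{O(\log k/\eps)}$. So, by first applying Theorem~\ref{thm:wz}, we can test routability in any spanning subgraph of $G'$ in time $2^{O(k\log^2k/\eps)}+n^{O(1)}$.

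We test all of the at most $2^k$ sets of pairs with distinct terminals, and choose a routable one of maximum weight in $G'$. Its weight is at least $(1-\eps)\opt(G)$. We then scan the edges of $G'$ and delete an edge whenever the chosen set remains routable without it. The remaining edges form the required paths.
\end{proof}

Known lower bounds limit how much these results can be improved. First, the size in Theorem~\ref{thm:kernel} cannot be made polynomial in both $k$ and $1/\eps$ unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. Indeed, with $\eps=1/(2k)$ and unit weights, this would give an exact polynomial kernel, contrary to~\cite{WZ23}.

Second, Gap-ETH~\cite{Din16,MR17} states that, for some constant $\delta>0$, no $2^{o(m)}$ time algorithm distinguishes satisfiable 3-CNF formulas with $m$ variables and $O(m)$ clauses from those in which at most a $1-\delta$ fraction of the clauses can be satisfied. By a standard linear-size reduction, we may assume that every variable occurs in exactly five clauses~\cite{Fei98}. The level-1 construction of Chuzhoy, Kim, and Nimavat~\cite{CKN17} maps such a formula to a planar instance with $m^{O(1)}$ vertices, $O(m)$ pairs, and a constant gap. So under Gap-ETH, for every sufficiently small constant $\eps>0$, there is no $(1-\eps)$-approximation in time $2^{o(k)}n^{O(1)}$. For such $\eps$, the exponent in Theorem~\ref{thm:scheme} is optimal up to a factor of $O(\log^2k)$.

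\end{document}
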